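# The equations of the moduli scheme of affine spherical varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bravi and Cupit-Foutou proved that, under a saturation hypothesis, the equivariant deformations of the affine multicone over a flag variety are parametrised by an affine space. We determine this parameter scheme without the hypothesis. More generally, we compute the Alexeev–Brion moduli scheme $M_\Gamma$, as a scheme, for every normal weight monoid $\Gamma$. It is defined by an explicit list of monomials, whose exponents are those of the Serre relations. This gives a criterion for reducedness. It also shows that, already for multicones, $M_\Gamma$ can be non-reduced along a whole positive-dimensional component.

## 1. Introduction

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $0$. Fix a maximal torus and a Borel subgroup $T\subset B$, with simple roots $\Pi$. Let $\Gamma$ be a finitely generated monoid of dominant weights, and put $\Lambda=\mathbb Z\Gamma$. We assume that $\Gamma$ is *normal*: $\Gamma=\Lambda\cap\mathbb Q_{\ge0}\Gamma$. These are exactly the weight monoids of affine spherical varieties.

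The scheme $M_\Gamma=\operatorname{Spec}A$ of Alexeev and Brion [AB] parametrises the $G$-algebra structures on $\bigoplus_{\lambda\in\Gamma}V(\lambda)^*$ that extend the Cartan product of highest weight vectors. The algebra $A$ is graded by $\Lambda\cap\mathbb N\Pi$, with $A_0=k$. The vertex is the horospherical variety $X_0$. If $\Gamma$ is free, then $X_0$ is the affine multicone over a flag variety and $M_\Gamma$ is the scheme $\mathrm{Hilb}^G_\Gamma(V)_0$ studied in [BCF].

### Previous results

- Bravi and Cupit-Foutou [BCF], extending Jansou [J], proved that $M_\Gamma$ is an affine space if $\Gamma$ is free and contains all dominant weights of $\Lambda$. Other monoids with this conclusion appear in [CF] and [PVS].
- Bravi and Van Steirteghem [BVS] treated all free $\Gamma$, and Avdeev and Cupit-Foutou [ACF1, ACF2] all normal $\Gamma$. They computed the tangent space at $X_0$ and described the closed points. They showed that the irreducible components, *with their reduced structure*, are affine spaces.
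- Avdeev and Cupit-Foutou [ACF2] also decided when $M_\Gamma$ is an affine space, and found examples in which it is a non-reduced point.

These results determine the reduced scheme and the first-order neighbourhood of $X_0$. They do not give the equations of $M_\Gamma$ when it is singular. We determine these equations.

### Statement

We regard coroots as linear forms on $\Lambda$, and put $\Pi^p=\{\alpha\in\Pi:\alpha^\vee|_\Lambda=0\}$. Let $K$ be the cone dual to $\Gamma$. A *facet* is a primitive element of $\operatorname{Hom}(\Lambda,\mathbb Z)$ on an extremal ray of $K$. It is *divisorial* if it is not a multiple of a simple coroot. For $\alpha\in\Pi\cap\Lambda$, the *facets of $\alpha$* are the facets that are positive on $\alpha$.

Let $\Phi_1$ be the set of $\alpha\in\Pi\cap\Lambda$ such that every facet of $\alpha$ takes the value $1$ on $\alpha$, and one of the following holds:

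- $\alpha$ has exactly one facet $\varrho_\alpha$, and $\alpha^\vee\neq2\varrho_\alpha$;
- $\alpha$ has exactly two facets $\varrho,\varrho'$, and $\alpha^\vee=b\varrho+b'\varrho'$ with $b,b'>0$.

In the second case $b+b'=2$. Following [ACF2], we call $\alpha$ *deviant* if $b\ne b'$.

Let $\Phi_2$ be the set of $\sigma\in\Lambda$ that occur in the table below (Bourbaki numbering) and on which every divisorial facet is $\le0$.

| Support | $\sigma$ | $\operatorname{supp}\sigma\cap\Pi^p$ |
|---|---|---|
| $A_1$ | $2\alpha$, with $\alpha^\vee$ even on $\Lambda$ | $\emptyset$ |
| $A_1\times A_1$ | $\alpha+\alpha'$, with $\alpha^\vee=\alpha'^\vee$ on $\Lambda$ | $\emptyset$ |
| $A_n,B_n$ ($n\ge2$), $G_2$ ($n=2$) | $\alpha_1+\dots+\alpha_n$ | $\alpha_2,\dots,\alpha_{n-1}$ |
| $A_3$ | $\alpha_1+2\alpha_2+\alpha_3$ | $\alpha_1,\alpha_3$ |
| $B_n$ ($n\ge 2$) | $2(\alpha_1+\dots+\alpha_n)$ | $\alpha_2,\dots,\alpha_n$ |
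| $B_3$ | $\alpha_1+2\alpha_2+3\alpha_3$ | $\alpha_1,\alpha_2$ |
| $C_n$ ($n\ge3$) | $\alpha_1+2(\alpha_2+\dots+\alpha_{n-1})+\alpha_n$ | $\alpha_3,\dots,\alpha_n$, possibly $\alpha_1$ |
| $D_n$ ($n\ge4$) | $2(\alpha_1+\dots+\alpha_{n-2})+\alpha_{n-1}+\alpha_n$ | $\alpha_2,\dots,\alpha_n$ |
| $F_4$ | $\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4$ | $\alpha_1,\alpha_2,\alpha_3$ |
| $G_2$ | $4\alpha_1+2\alpha_2$ | $\alpha_2$ |

Put $\Phi=\Phi_1\sqcup\Phi_2$. We say that $\alpha\in\Phi_1$ *blocks* $\sigma\in\Phi\setminus\{\alpha\}$ if $\alpha$ has exactly one facet and
$$\varrho_\alpha(\sigma)<\alpha^\vee(\sigma).$$

**Theorem.** *For every normal $\Gamma$ there is an isomorphism of graded algebras*
$$k[M_\Gamma]\cong k[x_\sigma:\sigma\in\Phi]/J,\qquad \deg x_\sigma=\sigma,$$
*where $J$ is generated by the monomials*
$$x_\alpha^2\quad(\alpha\text{ deviant}),\qquad\qquad x_\alpha^{\max(1,\,1-\alpha^\vee(\sigma))}\,x_\sigma\quad(\alpha\text{ blocks }\sigma).\tag{1}$$

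**Corollary.**

1. *$M_\Gamma$ is reduced if and only if there is no deviant root and $\alpha^\vee(\sigma)\ge0$ whenever $\alpha$ blocks $\sigma$.*
2. *Consider a point whose non-zero coordinates are indexed by $\Sigma\subset\Phi$. The dimension of the tangent space there is the number of $\tau\in\Phi$ that are blocked by no element of $\Sigma$ and block no $\sigma\in\Sigma$ with $\tau^\vee(\sigma)\geq0$.*

Under the hypothesis of [BCF] no facet is divisorial, so $\Phi_1=\emptyset$ and $J=0$. For any free $\Gamma$ the facets form a basis of the dual lattice, so there are no deviant roots. Nilpotents occur nevertheless.

**Example.** Let $G=SL_3\times\mathbb G_m$, with simple roots $\alpha,\beta$, and let $\epsilon$ be the standard character of $\mathbb G_m$. Let $\Gamma$ be freely generated by
$$\lambda_1=2\omega_1+\epsilon,\qquad\lambda_2=3\omega_1+2\omega_2+2\epsilon,\qquad\lambda_3=\omega_2+\epsilon .$$
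Then $\alpha=\lambda_1-\lambda_3$ and $\beta=\lambda_2-2\lambda_1$. All facets are divisorial, $\Phi=\{\alpha,\beta\}$, and $\alpha$ blocks $\beta$ but not conversely. Hence
$$M_\Gamma=\operatorname{Spec}k[x,y]/(x^2y).$$

### Method

We compute obstructions on an open subset of $X_0$ that is a toric bundle over a flag variety. Bott's theorem restricts their degrees. The remaining cases are settled by explicit families and by interpolation between spherical varieties with other weight monoids.

Some ingredients have precedents. Obstruction spaces were used in this setting in [CF]. Our explicit families let a Borel subgroup act on a toric variety through Demazure roots, as in Luna's approach to strongly solvable spherical subgroups (see [Av]). Viewing stabilisers as deformations of a horospherical Lie algebra goes back to [Br].

## 2. Quoted results and combinatorics

We use the following two results on $M_\Gamma$.

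**(F1)** [ACF1, §3] The cotangent space of $M_\Gamma$ at $X_0$ is multiplicity free, and its set of degrees is $\Phi$.

If $\alpha\in\Phi_1$ is not deviant and $\varrho$ is a facet of $\alpha$, call $\varrho$ and $\alpha^\vee-\varrho$ the *colours* of $\alpha$.

**(F2)** [ACF2, §6], [BVS, §2], [ACF1, Theorem 4.12] Let $\Sigma\subset\Phi$ contain no deviant root. Suppose that whenever a colour of some $\alpha\in\Sigma\cap\Phi_1$ is positive on some $\sigma\in\Sigma$, the element $\sigma$ is a simple root having that colour. Then some affine spherical variety with weight monoid $\Gamma$ has root monoid freely generated by $\Sigma$.

This rests on the classification of spherical varieties; see [BP]. In the situation of (F2), distinct elements of $\Sigma$ have non-positive inner product [Br]. Moreover, $k[\mathbb N\Sigma]$ is a graded quotient of $A$ [AB, Proposition 2.13].

For a connected component $C$ of $\Pi^p$, let $\theta_C$ be its highest root.

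**Lemma 2.1.**

(a) *Some facet is positive on each non-zero $\gamma\in\Lambda\cap\mathbb N\Pi$. If $\alpha\in\Phi_1$, then $\alpha^\vee$ is not a multiple of a facet, and the facets of $\alpha$ are divisorial. Every $\sigma\in\Phi_2$ has a root $\delta\notin\Phi_1\cup\Pi^p$ in its support with $\delta^\vee(\sigma)>0$.*

(b) *Let $\alpha\in\Phi_1$ lie in the support of $\sigma\in\Phi_2$. Then either $\sigma=\alpha+\delta$ with $\delta\in\Pi$ and $\delta^\vee(\alpha)=-1$, or $\sigma$ has type $C_n$ and $\alpha=\alpha_1$. If $\alpha^\vee(\sigma)>0$, then $\sigma$ has type $A_2$ and $\alpha$ blocks $\sigma$.*

(c) *If $\alpha$ blocks $\sigma=\alpha+\delta$, with $\delta\in\Pi$, then $\sigma$ has type $A_2$ and $\varrho_\alpha(\sigma)=0$.*

(d) *No element of $\Phi$ is a sum of two or more elements of $\Phi$.*

(e) *Let $\sigma\in\Phi_2$ and $\delta\in\Pi\setminus\Pi^p$. Suppose that $\operatorname{supp}\sigma$ meets a component $C$ of $\Pi^p$ and lies in $C\cup\{\delta\}\cup\Phi_1$. Suppose also that the coefficients of $\sigma$ on $C$ are at most those of $\theta_C$. Then $\sigma=\beta+2\delta+\theta_C$ has type $C_n$, with $\beta\in\Phi_1$.*

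*Proof.* (a) Some simple coroot is positive on $\gamma$, and the simple coroots lie in $K$, which is generated by the facets. The second assertion follows from the definition of $\Phi_1$, since $\alpha^\vee$ is the only simple coroot positive on $\alpha$. A facet positive on $\sigma\in\Phi_2$ is a multiple of some $\delta^\vee$, which gives the third.

(b) Since $\alpha\in\Lambda$, it is neither in $\Pi^p$ nor adjacent to $\Pi^p$. Also, $\alpha^\vee$ differs on $\Lambda$ from every other simple coroot. Together with (a) and the table, this gives the first assertion, and shows that $\alpha^\vee(\sigma)>0$ only in type $A_2$. The facets of $\alpha$ are $\le0$ on $\sigma$. So if $\alpha^\vee(\sigma)>0$, there is only one, and $\alpha$ blocks $\sigma$.

(c) A facet positive on $\alpha+\sigma$ is either $\varrho_\alpha$ or a multiple of $\delta^\vee$. As $\delta^\vee(\alpha+\sigma)=0$, it is $\varrho_\alpha$. Hence $\varrho_\alpha(\sigma)=0$ and $\alpha^\vee(\sigma)>0$. Apply (b).

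(d) Suppose $\sigma=\sum\sigma_i$ is such a sum. Then $\sigma\in\Phi_2$. Take $\delta$ as in (a). Some $\sigma_i$ has $\delta$ in its support, so $\sigma_i\in\Phi_2$ and $\sigma$ has height at least $3$. By the table, $\sigma$ is then dominant on its support, so $(\sigma,\sigma_i)>0$. This contradicts (F2) for $\Sigma=\Phi_2$.

(e) Since $\sigma\perp\Pi^p$, we have $\operatorname{supp}\sigma\cap\Pi^p=C$, which is connected and non-empty. The sums $\alpha_1+\dots+\alpha_n$ are excluded, because both ends are adjacent to $C$ and so lie outside $\Phi_1$. In all remaining cases but the stated one, some coefficient on $C$ exceeds that of $\theta_C$. ∎

By (F1) and (d), $A$ is generated by elements $x_\sigma\in A_\sigma$, $\sigma\in\Phi$, which are unique up to scalars. Put
$$A_\Sigma=A/(x_\tau:\tau\notin\Sigma).$$

Suppose $\Sigma$ contains no deviant root and no blocking pair. A colour of $\alpha\in\Sigma$ that is positive on $\sigma\in\Sigma\setminus\{\alpha\}$ is then a divisorial facet. So $\sigma\in\Phi_1$, and this colour is a facet of $\sigma$. By (F2) and (d),
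$$A_\Sigma=k[x_\sigma:\sigma\in\Sigma]\quad\text{if $\Sigma$ has no deviant root and no blocking pair.}\tag{2}$$

Call a monomial *standard* if it is not in $J$. Its *variable set* is the set of $\sigma$ such that $x_\sigma$ divides it.

**Lemma 2.2.** *The variable set of a standard monomial is linearly independent. Distinct monomials in (1) have distinct degrees.*

*Proof.* By (F2) for $\Phi_2$ and Lemma 2.1(b), distinct elements of the variable set have non-positive inner product. They lie in an open half-space, so they are independent.

By Lemma 2.1(a), a degree supported on $\Phi_1$ belongs to only one monomial. It remains to exclude an equality $n\alpha+\sigma=n'\beta+\tau$ between degrees in (1), with $\sigma\ne\tau$ in $\Phi_2$. Here $\sigma$ and $\tau$ have the same coefficients outside $\Phi_1$. By Lemma 2.1(b) and the table, $\sigma=\varepsilon+\delta$ and $\tau=\varepsilon'+\delta$, with distinct $\varepsilon,\varepsilon'\in\Phi_1$ adjacent to $\delta$. This forces $\alpha=\varepsilon'$ and $n=1$. But then $\alpha^\vee(\sigma)<0$, so $n\ge2$, a contradiction. ∎

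## 3. Lie algebra cohomology

Let $P\supset B$ be the parabolic subgroup with simple roots $\Pi^p$. Put $S=\operatorname{Hom}(\Lambda,\mathbb G_m)$, and let $H$ be the kernel of $P\to S$. We have an exact sequence of $P$-modules
$$0\to\mathfrak a\to E\to\mathfrak g/\mathfrak p\to0,\qquad E=\mathfrak g/\mathfrak h,\quad \mathfrak a=\mathfrak p/\mathfrak h=\operatorname{Hom}(\Lambda,k),$$
in which $\mathfrak a$ is a trivial module.

Write $e_\eta,f_\eta$ for root vectors of weights $\eta,-\eta$, and $h_\alpha=[e_\alpha,f_\alpha]$ for the coroot. Extend the inner product on weights to a non-degenerate invariant form on $\mathfrak g$. Let $\gamma^\sharp\in\mathfrak t$ correspond to the weight $\gamma$. Its image in $\mathfrak a$ is $(\gamma,\cdot)$.

Let $\mathfrak n$ be the Lie algebra of the unipotent radical of $B$. For a finite-dimensional $B$-module $V$, let $H^i(V)_\gamma$ be the subspace of weight $-\gamma$ in $H^i(\mathfrak n,V)$. For $\delta\in\Pi$ put
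$$s_\delta\circ\gamma=\gamma+(1-\delta^\vee(\gamma))\delta .$$
By Kostant's theorem [Ko], $H^i(k)_\gamma$ has dimension $1$ if $\gamma$ belongs to
$$N_i=\{s_{\delta_i}\circ\dots\circ s_{\delta_1}\circ0:\ s_{\delta_i}\cdots s_{\delta_1}\text{ reduced}\},$$
and is zero otherwise. In particular,
$$N_1=\Pi,\qquad N_2=\{(1-\alpha^\vee(\beta))\alpha+\beta:\alpha\ne\beta\in\Pi\}.$$

Let $P_\delta$ be the minimal parabolic subgroup attached to $\delta$, and let $\mathfrak n_\delta$ be the Lie algebra of its unipotent radical. If $V$ is a $P_\delta$-module, then $H^j(\mathfrak n_\delta,V)$ is a finite-dimensional $\mathfrak{sl}_2$-module. The Hochschild–Serre sequence for $\mathfrak n_\delta\subset\mathfrak n$ therefore gives the standard facts (compare [De]):
$$\begin{aligned}H^i(V)_\gamma&\cong H^{i-1}(V)_{s_\delta\circ\gamma}&&\text{if }\delta^\vee(\gamma)>0,\\ H^i(V)_\gamma&\hookrightarrow H^i(\mathfrak n_\delta,V)&&\text{if }\delta^\vee(\gamma)\le0.\end{aligned}\tag{3}$$

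For any parabolic subalgebra $\mathfrak q\supset\mathfrak b$, the module $\mathfrak g/\mathfrak q$ is dual to the nilradical of $\mathfrak q$. Hence $H^0(\mathfrak g/\mathfrak q)_\gamma\neq0$ only if $\gamma$ is a simple root outside the Levi factor of $\mathfrak q$.

**Lemma 3.1.** *Let $\gamma\in\Lambda$. Below, $C$ denotes some component of $\Pi^p$.*

(a) *If $H^1(\mathfrak g/\mathfrak p)_\gamma\ne0$, then $\gamma\in(\Pi+\Pi)\cup N_2$ or $\gamma\in N_2+\theta_C$.*

(b) *If $H^2(\mathfrak g/\mathfrak p)_\gamma\ne0$ and $\delta^\vee(\gamma)>0$, then one of the following holds:*

- *$\gamma\in N_3+\theta_C$;*
- *$\gamma\in\delta+N_2$;*
- *$H^1(\mathfrak g/\mathfrak p_\delta)_{s_\delta\circ\gamma}\ne0$, and $s_\delta\circ\gamma\in(\Pi+\Pi)\cup N_2\cup(\delta+N_2)$.*

*Proof.* Let $\mathfrak p=\mathfrak l\oplus\mathfrak p_u$ be the Levi decomposition. The tangent bundle of $P/B$ has space of sections $[\mathfrak l,\mathfrak l]$ and no higher cohomology [Bo]. Since $\gamma$ is a character of $P$, we get
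$$H^j(\mathfrak p/\mathfrak b)_\gamma=\big(H^j(\mathfrak p_u,k)\otimes[\mathfrak l,\mathfrak l]\otimes k_\gamma\big)^L.$$
By [Ko], the highest weights of $H^j(\mathfrak p_u,k)$ lie in $-N_j$. So this space vanishes unless $\gamma\in N_j+\theta_C$. By the exact sequence $0\to\mathfrak p/\mathfrak b\to\mathfrak g/\mathfrak b\to\mathfrak g/\mathfrak p\to0$, it remains to treat $\mathfrak g/\mathfrak b$.

For this use $0\to k_{-\delta}\to\mathfrak g/\mathfrak b\to\mathfrak g/\mathfrak p_\delta\to0$. Suppose $H^1(\mathfrak g/\mathfrak b)_\nu\ne0$, with $\nu$ any weight. Then $\nu\in\mathbb N\Pi\setminus\{0\}$, so we may choose $\delta$ with $\delta^\vee(\nu)>0$. By (3), either $\nu\in\delta+\Pi$ or $s_\delta\circ\nu\in\Pi\setminus\{\delta\}$. Thus $\nu\in(\Pi+\Pi)\cup N_2$, which proves (a).

It follows that, for any $\delta$, the degrees of $H^1(\mathfrak g/\mathfrak p_\delta)$ lie in $(\Pi+\Pi)\cup N_2\cup(\delta+N_2)$. The same sequence and (3) now give (b). ∎

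**Lemma 3.2.** *Let $\gamma=(m+1)\alpha+\beta\in\Lambda$, where $\alpha,\beta\in\Pi$ and $m=-\alpha^\vee(\beta)\ge1$. If a subspace $F\subset\mathfrak a$ does not contain $\gamma^\sharp$, then $H^1(E/F)_\gamma=0$.*

*Proof.* Put $\eta=m\alpha+\beta$ and $e_\eta=(\operatorname{ad}e_\alpha)^me_\beta$. We have
$$\sum_{i+j=m}(\operatorname{ad}e_\alpha)^i\big[f_\eta,(\operatorname{ad}e_\alpha)^je_\beta\big]=-(e_\eta,f_\eta)\,\gamma^\sharp.\tag{4}$$
To see this, pair the left side with $h\in\mathfrak t$. Only $i=0$ and $i=1$ contribute. They give $-\eta(h)(e_\eta,f_\eta)$ and $-\alpha(h)(e_\eta,f_\eta)$.

A cocycle of weight $-\gamma$ sends $e_\alpha$ to some $cf_\eta$ and kills the other simple root vectors. Applying it to $(\operatorname{ad}e_\alpha)^{m+1}e_\beta=0$ gives $c\gamma^\sharp\in F$. So $c=0$. ∎

**Lemma 3.3.** *Let $\mathbf x$ be a monomial of degree $\gamma$ with at least two factors, one of them $x_\alpha$ with $\alpha\in\Phi_1$. Suppose that $\gamma\in N_2$ or $H^1(\mathfrak g/\mathfrak p)_\gamma\ne0$. Then one of the following holds:*

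- *the variable set lies in $\Phi_1$, and $\gamma\in(\Pi+\Pi)\cup N_2$;*
- *$\mathbf x=x_\alpha^qx_{\alpha+\delta}$, where $\delta\in\Pi$ and $q=-\alpha^\vee(\delta)\ge1$.*

*Proof.* Suppose $\gamma\in N_2+\theta_C$. Then some factor $x_\sigma$, with $\sigma\in\Phi_2$, has support meeting $C$. Take $\delta\in\operatorname{supp}\sigma$ as in Lemma 2.1(a). The element $\gamma-\theta_C$ has support $\{\alpha,\delta\}$, so $\sigma=\alpha+2\delta+\theta_C$ by Lemma 2.1(e). Now $\gamma-\sigma$ is orthogonal to $C$, while $\delta$ is adjacent to $C$. So $\delta$ has coefficient $2$ in $\gamma$. Hence $\gamma-\theta_C=\alpha+2\delta$ and $\gamma=\sigma$, which is absurd.

So $\gamma\in(\Pi+\Pi)\cup N_2$ by Lemma 3.1(a). Suppose some factor is indexed by $\Phi_2$. Then $\gamma\in N_2$, with support $\{\alpha,\delta\}$ and $\delta\notin\Phi_1$. Such a factor is $x_{2\delta}$ or $x_{\alpha+\delta}$. The two cannot both occur, by the parity of $\delta^\vee(\alpha)$.

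If $x_{2\delta}$ occurs, the coefficient of $\delta$ in $\gamma$ is even. But it equals $1$ or $1-\delta^\vee(\alpha)$, which is odd. So $x_{\alpha+\delta}$ occurs. Then $\alpha$ has the larger coefficient in $\gamma$, whence $\gamma=(q+1)\alpha+\delta$. ∎

## 4. Deformations

A *test algebra* is a finite-dimensional commutative algebra $R$ graded by $\Lambda\cap\mathbb N\Pi$, with $R_0=k$. Grade $k[X_0]$ by putting $V(\lambda)^*$ in degree $\lambda$. These gradings are actions of $S$. All deformations below are flat and $G\times S$-equivariant over a test algebra.

Deformations of $X_0$ over $R$ correspond to graded homomorphisms $A\to R$. Indeed, a deformed algebra contains a unique copy of $V(\lambda)^*$ in degree $\lambda$. It is therefore canonically a graded multiplication law on $R\otimes k[X_0]$.

For a smooth $G\times S$-variety $Z$, let $T^i_\gamma(Z)$ be the part of degree $-\gamma$ in $H^i(Z,\mathcal T_Z)^G$. Consider a surjection $R\to R'$ with one-dimensional kernel in degree $\gamma\neq 0$. Since $G\times S$ is linearly reductive, the obstruction to lifting a deformation of $Z$ from $R'$ to $R$ lies in $T^2_\gamma(Z)$. The liftings, if any, are controlled by $T^1_\gamma(Z)$, and their automorphisms by $T^0_\gamma(Z)$. All this is compatible with restriction to invariant open subsets [Il].

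### 4.1. An open subset of $X_0$

The open orbit of $X_0$ is $O=G/H=G\times^PS$. For a divisorial facet $\varrho$ put
$$Y_\varrho=\operatorname{Spec}k[\chi^\lambda:\lambda\in\Lambda,\ \varrho(\lambda)\ge0],\qquad X_\varrho=G\times^PY_\varrho .$$
For a set $\Omega$ of divisorial facets, let $X_\Omega$ be the union of the $X_\varrho$, $\varrho\in\Omega$, glued along $O$; thus $X_\emptyset=O$. Let $X'$ be the union of all the $X_\varrho$.

The variety $X'$ is open in $X_0$. To see this, recall that $G\times^P\operatorname{Spec}k[\Gamma]\to X_0$ is proper and birational, and that the $G$-orbits on both sides correspond to the faces of $\Gamma$ [VP]. The stabiliser attached to a face lies in the parabolic subgroup whose simple roots are those orthogonal to the face. For a divisorial facet this subgroup is $P$. So the map is injective over the image of $X'$, and Zariski's main theorem applies.

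Moreover $k[X']=k[X_0]$, because dominance implies the inequalities given by the non-divisorial facets.

For a fixed $\gamma\in\Lambda$ put
$$E_\varrho=\begin{cases}E&\text{if }\varrho(\gamma)\le0,\\ k\varrho\subset\mathfrak a&\text{if }\varrho(\gamma)=1,\\ 0&\text{if }\varrho(\gamma)\ge2.\end{cases}$$
The logarithmic tangent bundle of $X_\varrho$ is the pull-back of $G\times^PE$ from $G/P$. A vector field $\chi^{-\gamma}\xi$, with $\xi\in E$, is regular along the boundary divisor exactly when $\xi\in E_\varrho$. Pushing forward to $G/P$ gives
$$T^i_\gamma(O)=H^i(E)_\gamma,\qquad T^i_\gamma(X_\varrho)=H^i(E_\varrho)_\gamma.\tag{5}$$
For $\Omega'\subset\Omega$, taking polar parts along the disjoint boundary divisors gives an exact sequence
$$\bigoplus_{\varrho\in\Omega\setminus\Omega'}H^{i-1}(E/E_\varrho)_\gamma\to T^i_\gamma(X_\Omega)\to T^i_\gamma(X_{\Omega'})\to\bigoplus_{\varrho\in\Omega\setminus\Omega'}H^{i}(E/E_\varrho)_\gamma.\tag{6}$$
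In particular, facets with $\varrho(\gamma)\le0$ can be ignored in degree $\gamma$.

We have $T^0_\gamma(O)=0$ for $\gamma\ne0$. The only candidates are the $f_\alpha$ with $\alpha\in\Pi\cap\Lambda$, and $h_\alpha\notin\mathfrak h$. So deformations of $O$ have no non-trivial automorphisms.

**Lemma 4.1.**

(a) *A first-order deformation of $X_0$ that is trivial on $O$ is trivial.*

(b) *Let $R\to R'$ be as above, with $\gamma$ not a multiple of a simple root. Let $\mathcal X$ be a deformation of $X_0$ over $R'$. Every lifting of $\mathcal X|_{X'}$ to $R$ comes from a lifting of $\mathcal X$.*

*Proof.* (a) The deformed algebra embeds in $R\otimes k[O]$. It is spanned over $R$ by the copies of $V(\lambda)^*$ of degree $\lambda\in\Gamma$, which are unique. So it is $R\otimes k[X_0]$.

(b) Since $k[X']=k[X_0]$, induction on $\dim R'$ shows that $\mathcal X$ and $\mathcal X|_{X'}$ have the same regular functions. Let $\mathcal X'$ be the given lifting. The obstruction to lifting the copy of $V(\lambda)^*$ of degree $\lambda$ to $\mathcal X'$ is a $G$-map
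$$V(\lambda)^*\to H^1(X',\mathcal O)_{\lambda-\gamma}.$$
By the Leray sequence over $G/P$, the composition factors of the target occur in $H^0$ or $H^1$ of the line bundle of weight $\lambda-\gamma$. By Bott's theorem, $V(\lambda)^*$ can occur only if $\gamma=(\alpha^\vee(\lambda)+1)\alpha$ for some $\alpha\in\Pi$. This is excluded, so every $V(\lambda)^*$ lifts.

Hence $H^0(\mathcal X',\mathcal O)\cong R\otimes k[X_0]$ as an $R$-module. Its spectrum is the required lifting. ∎

### 4.2. Explicit families

For $\nu\in\Lambda$ and $u\in\mathfrak a$, define a derivation of $k[S]$ by
$$\partial_{\nu,u}\chi^\lambda=u(\lambda)\chi^{\lambda-\nu}.$$
Let $\alpha\in\Phi_1$ and $x\in R_\alpha$. Deform the action of $P$ on $S$ as follows: $e_\alpha$ acts by $x\partial_{\alpha,u}$, the other simple root vectors act by zero, and the Levi subgroup acts as before. This is possible because $\alpha\perp\Pi^p$ and $x$ is nilpotent.

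Applying $G\times^P-$ gives a deformation of $O$, the *model with parameter $u$*. If $u$ is a facet of $\alpha$, then $\partial_{\alpha,u}$ is regular on $Y_u$, so the model extends to $X_u$. By (5), $T^1_\alpha(X_u)$ is spanned by the class of this model, and $T^1_{j\alpha}(X_u)=0$ for $j\ge2$. Together with Lemma 4.1(a), this proves:

**Lemma 4.2.** *Let $u$ be a facet of $\alpha\in\Phi_1$. Let $A\to k[x]/(x^n)$ be a graded surjection, with $\deg x=\alpha$. After rescaling $x$, the induced deformation of $O$ is the model with parameter $u$.* ∎

**Lemma 4.3.** *Let $\alpha\ne\beta$ in $\Phi_1$ have facets $u$ and $v$ respectively, with $v(\alpha)=0$ and $t=u(\beta)\le0$. Put $m=-\alpha^\vee(\beta)$. For $1\le j\le m+1$ let*
$$R=k[x,y]/(x^{j+1},y^2),\qquad R'=R/(x^jy),\qquad\deg x=\alpha,\quad\deg y=\beta.$$
*The deformation of $X_{\{u,v\}}$ induced by a graded surjection $A\to R'$ lifts to $R$ if and only if $j\le m$ or $t\ge-m$.*

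*Proof.* Both $\partial_{\alpha,u}$ and $\partial_{\beta,v}$ are regular on $Y_u\cup Y_v$, and
$$(\operatorname{ad}\partial_{\alpha,u})^i\,\partial_{\beta,v}=(-1)^i\,t(t+1)\cdots(t+i-1)\,\partial_{\beta+i\alpha,v}.$$
Let $e_\alpha$ and $e_\beta$ act by $x\partial_{\alpha,u}$ and $y\partial_{\beta,v}$, and let the other simple root vectors act by zero. Since $y^2=0$, the Serre relations reduce to
$$t(t+1)\cdots(t+m)\,x^{m+1}y=0.\tag{7}$$
This holds in $R'$, so we obtain a deformation of $X_{\{u,v\}}$ over $R'$.

After rescaling $x$ and $y$, it is the given deformation. Indeed, by (5) and (6) the spaces $T^1_\alpha$ and $T^1_\beta$ of $X_{\{u,v\}}$ are lines, and both deformations have non-zero classes there. Every other non-zero degree $\nu$ of $R'$ is non-simple, and some $\varrho\in\{u,v\}$ is positive on it. So $T^1_\nu(X_{\{u,v\}})$ embeds in $T^1_\nu(X_\varrho)=0$.

If $j\le m$ or $t\ge-m$, then (7) holds in $R$ and we have a lifting.

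Otherwise put $\gamma=(m+1)\alpha+\beta$. Vector fields of degree $-\gamma$ on $Y_v$ have $T$-weight $\gamma$, so they cannot be used to correct the action of a simple root vector. As (7) fails in $R$, the $P$-equivariant deformation of the smooth affine variety $Y_v$ does not lift. Since $v(\gamma)=1$, its obstruction is a non-zero class in $H^2(kv)_\gamma$. Induction from $P$ to $G$ carries this class to the obstruction for $X_v$, through the isomorphism (5). So $X_v$ does not lift. ∎

### 4.3. Stabilisers

The base point of $O$ is fixed by a diagonal copy of $T$ in $G\times S$. In a deformation of $O$ over $R$, it extends to a section equivariant for this torus. Such sections can be lifted along surjections of test algebras.

The infinitesimal stabiliser of the section is a Lie subalgebra $\mathfrak h_R\subset\mathfrak g\otimes R$. It is a direct summand lifting $\mathfrak h$. It is homogeneous if $\xi\otimes r$ is given the weight $\operatorname{wt}\xi+\deg r$. Changing the section conjugates $\mathfrak h_R$ by the exponential of an element of weight $0$ in $\mathfrak g\otimes R_{>0}$.

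To first order, $\mathfrak h_R$ is the graph of a cocycle $\mathfrak h\to E$. Its restriction to $\mathfrak n$ represents the class of the deformation in (5), up to sign. For the model with parameter $u$, and a suitable sign of $x$, the algebra $\mathfrak h_R$ is spanned by $e_\alpha+xu$ and the weight spaces of $\mathfrak h$ other than $ke_\alpha$. Here $u$ is lifted to $\mathfrak t$.

## 5. The relations hold

For a monomial $\mathbf x$ with variable set $\Sigma$, let $R(\mathbf x)$ be the quotient of $k[x_\sigma:\sigma\in\Sigma]$ by all monomials not dividing $\mathbf x$. If $\Sigma$ is linearly independent, the ideal defining $A_\Sigma$ is monomial. In that case $\mathbf x\ne0$ in $A_\Sigma$ exactly when $R(\mathbf x)$ is a quotient of $A_\Sigma$.

**Proposition 5.1.** *Each monomial in (1) vanishes in $A_\Sigma$, where $\Sigma$ is its variable set.*

*Proof.* Suppose that such a monomial $\mathbf x$ does not vanish. We then have a deformation over $R=R(\mathbf x)$. By Lemma 4.1(a), its first-order classes on $O$ are non-zero.

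**(i) $\mathbf x=x_\alpha^2$, with $\alpha$ deviant.** Here $R=k[x]/(x^3)$. Apply Lemma 4.2 to both facets $u,u'$ of $\alpha$. The two model stabilisers, containing $e_\alpha+xu$ and $e_\alpha+cxu'$, are conjugate under some $\exp(sxf_\alpha)$. Now
$$\exp(\operatorname{ad}sxf_\alpha)(e_\alpha+xu)=e_\alpha+x(u-sh_\alpha)+(s-s^2)x^2f_\alpha .$$
So $s\in\{0,1\}$, and $u-s\alpha^\vee=cu'$ in $\mathfrak a$. Since $u$ and $u'$ are independent, $s=1$. Evaluating on $\alpha$ gives $c=-1$. Thus $\alpha^\vee=u+u'$, a contradiction.

In the remaining cases $\alpha$ blocks $\sigma$. Put
$$u=\varrho_\alpha,\quad t=u(\sigma),\quad m=-\alpha^\vee(\sigma),\quad x=x_\alpha,\quad y=x_\sigma,$$
so that $t<-m$.

**(ii) $\sigma$ is simple.** Here $t\le-1$, so a facet $v$ positive on $\alpha+\sigma$ is not $u$. Hence $v(\alpha)=0$ and $v(\sigma)=1$. Lemma 4.3 with $j=m+1$ gives a contradiction.

**(iii) $\sigma\in\Phi_2$ and $\sigma-\alpha\notin\Pi$.** By Lemma 2.1(b), $m\ge0$. So $R=R_1[y]/(y^2)$ with $R_1=k[x]/(x^{m+2})$. By Lemma 4.2, we may assume that $\mathfrak h_{R_1}$ is the model stabiliser. Then $\mathfrak h_R$ is the graph of a cocycle
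$$\mathfrak h_{R_1}\to(\mathfrak g\otimes R_1)/\mathfrak h_{R_1}.$$

Since $\alpha\perp\Pi^p$, the space $\mathfrak q=\mathfrak p+kf_\alpha$ is a parabolic subalgebra. Project the cocycle to $\mathfrak g/\mathfrak q$ and restrict it to $\mathfrak n_\alpha$. We obtain a class
$$w=\sum_{j=0}^{m+1}x^jw_j,\qquad w_j\in H^1(\mathfrak n_\alpha,\mathfrak g/\mathfrak q)\text{ of weight }-\sigma-j\alpha .$$
The element $e_\alpha+xu$ lies in $\mathfrak h_{R_1}$ and normalises $\mathfrak n_\alpha\otimes R_1$, so it kills $w$. This means that $e_\alpha w_0=0$ and $e_\alpha w_{j+1}=(t+j)w_j$ for $0\le j\le m$. Therefore
$$e_\alpha^{m+1}w_{m+1}=t(t+1)\cdots(t+m)\,w_0,\qquad e_\alpha^{m+2}w_{m+1}=0 .$$
The vector $w_{m+1}$ has weight $-m-2$ in a finite-dimensional $\mathfrak{sl}_2$-module, and $e_\alpha^{m+2}$ is injective on that weight space. So $w_{m+1}=0$. Since $t<-m$, we get $w_0=0$.

On the other hand, $w_0$ is the image of the non-zero first-order class in the direction $y$ under
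$$H^1(E)_\sigma\to H^1(\mathfrak g/\mathfrak q)_\sigma\to H^1(\mathfrak n_\alpha,\mathfrak g/\mathfrak q).$$
The first map is injective, because $\mathfrak q/\mathfrak h$ has weights $0$ and $-\alpha$, and $\sigma\notin\Pi\cup(\alpha+\Pi)$. The second is injective by (3). This is a contradiction.

**(iv) $\sigma=\alpha+\delta$ with $\delta\in\Pi$.** By Lemma 2.1(c), $\sigma$ has type $A_2$ and $t=0$. So $R=k[x,y]/(x^2,y^2)$ and $u(\delta)=-1$.

Assume again that $\mathfrak h_R$ is the model stabiliser modulo $y$. A homogeneous lift of $e_\alpha$ may contain a term in $yf_\delta$. We remove it by conjugating by a suitable $\exp(syf_\sigma)$. By homogeneity, $\mathfrak h_R$ then contains elements
$$b_\alpha=e_\alpha+xu+c_1xyf_\sigma,\qquad b_\delta=e_\delta+cyf_\alpha,$$
and all the other simple root vectors. The first-order class in the direction $y$ is non-zero, so $c\ne0$. Rescale $y$ so that $c=1$. Then
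$$b:=[b_\alpha,b_\delta]+xb_\delta=[e_\alpha,e_\delta]+yh_\alpha+c_1xy[f_\sigma,e_\delta].$$
By (4), with $\gamma=2\alpha+\delta$,
$$[b_\alpha,b]+2yb_\alpha=xy\,(2u+c_2\gamma^\sharp)$$
for some $c_2\in k$. This element lies in $\mathfrak h_R$, so $2u+c_2\gamma^\sharp$ vanishes on $\Lambda$. Evaluating on $\sigma$ gives $c_2=0$. Evaluating on $\alpha$ then gives $2=0$, a contradiction. ∎

## 6. There are no other relations

**Proposition 6.1.** *Every standard monomial $\mathbf x$ is non-zero in $A_\Sigma$, where $\Sigma$ is its variable set.*

*Proof.* Replacing $(G,\Gamma)$ by $(G\times\mathbb G_m,\Gamma\oplus\mathbb Z)$ changes neither $A$ nor $J$. So we may assume that $\Lambda$ contains a non-zero character $\lambda_0$ of $G$.

We use induction on the number of factors. By (F1) and (2), we may assume that $|\Sigma|\ge2$ and that $\Sigma$ contains a deviant root or a blocking pair. In particular $\Sigma$ meets $\Phi_1$. By Lemma 2.2, $\gamma=\deg\mathbf x$ is not a multiple of a simple root.

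Put $R=R(\mathbf x)$ and $R'=R/(\mathbf x)$. By induction, $R'$ is a quotient of $A_\Sigma$. **It suffices to lift the resulting deformation of $X'$ to $R$.** Indeed, Lemma 4.1(b) then gives a graded surjection $A\to R$, which factors through $A_\Sigma$ by Lemma 2.1(d).

### Case 1: some divisorial facet is positive on $\gamma$

We may assume $T^2_\gamma(X')\ne0$. Apply (5) and (6), with $\Omega'$ consisting of this facet. They show that $\gamma\in N_2$ or $H^1(\mathfrak g/\mathfrak p)_\gamma\neq0$. So Lemma 3.3 applies.

The case $\mathbf x=x_\alpha^qx_{\alpha+\delta}$ does not arise. For $q=1$ this monomial is not standard, by Lemma 2.1(b). For $q\ge2$ the root $\alpha$ is not deviant, and by Lemma 2.1(c) it does not block $\alpha+\delta$. This contradicts our assumption on $\Sigma$.

So $\Sigma=\{\alpha,\beta\}\subset\Phi_1$, and there are two possibilities.

**(1a) $\gamma=\alpha+\beta$.** Let $\Omega$ be the set of facets positive on $\gamma$. By (6), it suffices to lift $X_\Omega$. The values of an element of $\Omega$ on $(\alpha,\beta)$ are $(1,1)$, $(1,0)$ or $(0,1)$.

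Suppose some $\varrho$ has values $(1,1)$. Since $\alpha^\vee(\beta)\le0$, any other facet of $\alpha$ is negative on $\beta$, and symmetrically. So $\Omega=\{\varrho\}$, and $T^2_\gamma(X_\varrho)=0$ by (5). From now on assume that no facet has values $(1,1)$.

Suppose both $(1,0)$ and $(0,1)$ occur. By Lemma 4.3, $X_{\{u,v\}}$ lifts whenever $u,v\in\Omega$ are of different kinds. For $\varrho\in\Omega$ the lifting of $X_\varrho$ is unique, since $T^1_\gamma(X_\varrho)=0$. So all these liftings agree on $O$, and they glue.

Suppose only $(1,0)$ occurs, the remaining case being symmetric. Then every facet of $\beta$ is negative on $\alpha$. If $\alpha\perp\beta$, it follows that $\beta$ has only one facet and blocks $\alpha$, so $\mathbf x\in J$. Thus $\alpha^\vee(\beta)<0$. Hence $\alpha$ cannot have two facets vanishing on $\beta$, so $\Omega=\{\varrho\}$. Also $\gamma\notin N_2$, so $T^2_\gamma(X_\varrho)=0$.

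**(1b) $\gamma=(m+1)\alpha+\beta$, with $m=-\alpha^\vee(\beta)\ge1$.** Since $\mathbf x$ is standard, $\alpha$ is not deviant and does not block $\beta$.

The form $\gamma^\sharp$ is a positive combination of the independent elements $\alpha^\vee,\beta^\vee$ of $K$. So it is not a multiple of a facet. By Lemma 3.2 and (6), $T^2_\gamma(X')$ embeds in $T^2_\gamma(O)$. It therefore suffices to lift $O$.

If some facet $u$ of $\alpha$ has $u(\gamma)\ge2$, then $X_u$ lifts by (5), and so does $O$.

Otherwise every facet of $\alpha$ is $\le-m$ on $\beta$. Two such facets cannot add up to $\alpha^\vee$, so there is only one, say $u$. Since $\alpha$ does not block $\beta$, we have $u(\beta)=-m$. A facet $v$ positive on $\alpha+\beta$ is then different from $u$, so $v(\alpha)=0$ and $v(\beta)=1$. Lemma 4.3 provides the lifting.

### Case 2: every divisorial facet is $\le0$ on $\gamma$

By (6), it suffices to lift $O$. By Lemma 2.1(a), there is $\delta\in\operatorname{supp}\gamma$ with $\delta\notin\Phi_1\cup\Pi^p$ and $\delta^\vee(\gamma)>0$.

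**(2a) $\Sigma$ contains two simple roots $\alpha,\beta$.** We show that $T^2_\gamma(O)=0$. The support of $\gamma$ has at least three elements, so $\gamma\notin N_2$. It is therefore enough to exclude the alternatives of Lemma 3.1(b).

Suppose $\gamma\in N_3+\theta_C$. The three reflections are then $s_\alpha,s_\beta,s_\delta$, in some order. By Lemma 2.1(e), after possibly exchanging $\alpha$ and $\beta$, the set $\Sigma$ contains $\sigma=\beta+2\delta+\theta_C$, of type $C_n$. Since $\gamma-\sigma\perp C$, the coefficient of $\delta$ in $\gamma$ is $2$. The coefficient $b$ of $\beta$ is at least $2$.

A connected Dynkin diagram with a double bond has no branch node, so $\alpha\perp\delta$. By the definition of $N_3$, the coefficient of $\delta$ is therefore $1$ or $1+b$. This is a contradiction.

In the other two alternatives, $\gamma=a\alpha+b\beta+c\delta$. Put $r=-\delta^\vee(a\alpha+b\beta)\geq 0$. Then $\delta^\vee(\gamma)=2c-r>0$, and $\delta$ has coefficient $r+1-c$ in $s_\delta\circ\gamma$. So Lemma 3.1(b) gives
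$$c=r+1,\qquad\text{or}\qquad c=r\ \text{ and }\ a\alpha+b\beta\in N_2.\tag{8}$$
In particular $\delta^\vee(\gamma)\ge c$. By Lemma 2.1(b), $\Sigma\cap\Phi_2\subset\{2\delta,\alpha+\delta,\beta+\delta\}$.

Suppose $2\delta\notin\Sigma$. Then $\mathbf x$ has $c$ factors indexed by $\Phi_2$, and $\delta^\vee$ equals $1$ on each index. It is $\le0$ on $\alpha$ and $\beta$, and negative on at least one of them. So $\delta^\vee(\gamma)<c$, a contradiction.

Hence $2\delta\in\Sigma$, and $\delta^\vee$ is even on $\Lambda$. So $\Sigma=\{\alpha,\beta,2\delta\}$, both $c$ and $r$ are even, and the second case of (8) holds. A node lies on at most one double bond, so we may assume $\delta^\vee(\beta)=-2$ and $\alpha\perp\delta$. Then $c=2b$.

- Suppose $b=1$. Then $a=m+1$, where $m=-\alpha^\vee(\beta)$. If $\alpha$ has two facets, one of them is positive on $\gamma$, because $\alpha^\vee(\gamma)=m+2$. If $\alpha$ has one facet, it blocks neither $\beta$ nor $2\delta$, since $\mathbf x$ is standard. So $\varrho_\alpha(\gamma)\ge(m+1)-m>0$. Both possibilities contradict the hypothesis of Case 2.

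- Suppose $b\ge2$. Then $\alpha$ and $\beta$ are joined by a simple bond, and $\gamma=\alpha+2\beta+4\delta$. Put $\nu=s_\delta\circ\gamma=\alpha+2\beta+\delta$. Let $\mathfrak q$ be the parabolic subalgebra with simple roots $\beta,\delta$. By (3),
$$H^1(\mathfrak g/\mathfrak q)_\nu=H^0(\mathfrak g/\mathfrak q)_{\alpha+\beta+\delta}=0.$$
The module $\mathfrak q/\mathfrak p_\delta$ has weights $-\beta,-\beta-\delta,-\beta-2\delta$. None of these added to $\nu$ gives a simple root, so $H^1(\mathfrak q/\mathfrak p_\delta)_\nu=0$. Hence $H^1(\mathfrak g/\mathfrak p_\delta)_\nu=0$. As $\gamma\notin\delta+N_2$, all alternatives are excluded.

**(2b) $\Sigma=\{\alpha\}\sqcup\Sigma_2$, with $\alpha\in\Phi_1$ and $\Sigma_2\subset\Phi_2$.** We construct the lifting by interpolation.

Let $a$ be the exponent of $x_\alpha$ in $\mathbf x$. For $\sigma\in\Sigma_2$ put $m_\sigma=-\alpha^\vee(\sigma)$, which is $\ge0$ by Lemma 2.1(b). Let $\varrho$ be a facet of $\alpha$. If there are two, choose one whose coefficient in $\alpha^\vee$ is at least $1$. Then for each $\sigma\in\Sigma_2$,
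$$-m_\sigma\le\varrho(\sigma)\le0\qquad\text{or}\qquad a\le m_\sigma.\tag{9}$$
Indeed, if the first condition fails, then $\alpha$ has one facet and blocks $\sigma$. The second condition follows because $\mathbf x$ is standard.

*Step 1: tangent spaces.* We claim that $\dim T^1_\sigma(O)=1$ for $\sigma\in\Sigma_2$, and that $T^1_\nu(O)=0$ for all non-zero $\nu\in\mathbb N\Sigma$ outside $\Sigma\cup\{2\alpha\}$.

If $\nu\notin\mathbb N\Sigma_2$, this follows from Lemmas 3.3 and 3.2. If $\nu\in\mathbb N\Sigma_2$, then $T^1_\nu(O)=T^1_\nu(X')$ by (6). When $\nu$ is not a multiple of a simple root, the claim follows from Lemma 4.1, (F1) and Lemma 2.1(d). When $\nu=j\varepsilon$ with $\varepsilon\in\Pi$, Lemma 3.1(a) leaves only $j=2$. In that case a cocycle is determined by the image of $e_\varepsilon$ in $kf_\varepsilon$, and a non-zero class exists by Lemma 4.1(a).

*Step 2: a polynomial family of maps.* Deformations of $O$ have no automorphisms. By Schlessinger's construction [Sch], applied to graded algebras, they are classified by graded homomorphisms from an algebra $k[z]/\mathcal I$. The variables $z$ are homogeneous and dual to a basis of $\bigoplus_{\nu\neq 0} T^1_\nu(O)$.

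For $u\in\mathfrak a$ define a graded homomorphism
$$\varphi_u:k[z]\to k[x_\sigma:\sigma\in\Sigma]$$
as follows.

- On the variables of degrees $\alpha$ and $2\alpha$, it is the classifying map of the model with parameter $u$.
- It sends the variable of degree $\sigma\in\Sigma_2$ to $x_\sigma$.
- It sends all other variables to $0$.

The derivation $\partial_{\alpha,u}$ is linear in $u$. So all the models are pulled back from one formal family over $\operatorname{Sym}(\mathfrak a^*)$, with $\mathfrak a^*$ in degree $\alpha$. Consequently $\varphi_u$ is linear in $u$ on the variables of degree $\alpha$, and quadratic in $u$ on those of degree $2\alpha$.

By Step 1 and Lemmas 4.1(a) and 4.2, our deformation of $O$ over $R'$ is classified by $\varphi_\varrho$, after rescaling the variables $x_\sigma$. To lift it, we must show that $\varphi_\varrho(f)=0$ for every $f\in\mathcal I$ of degree $\gamma$. Since $\Sigma$ is linearly independent,
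$$\varphi_u(f)=p(u)\,\mathbf x$$
for a polynomial $p$ on $\mathfrak a$ of degree at most $a$.

*Step 3: zeros of $p$.* We claim that $p$ vanishes on each affine subspace
$$\{u\in\mathfrak a:\ u(\alpha)=1,\ \ u(\sigma)=-j_\sigma\text{ for }\sigma\in\Sigma_2\},\qquad j_\sigma\in\{0,\dots,m_\sigma\}.\tag{10}$$
By density, it suffices to treat rational $u$ with $u(\lambda_0)\ne0$. Put
$$\Lambda_u=\{\lambda\in\Lambda:u(\lambda)\in\mathbb Z\},\qquad \Gamma_u=\{\lambda\in\Lambda_u\text{ dominant}:\ 0\le u(\lambda)\le\alpha^\vee(\lambda)\}.$$
The lattice $\Lambda_u$ has finite index in $\Lambda$ and contains $\Sigma$. Adding a suitable rational multiple of $\lambda_0$ to an interior point of $\mathbb Q_{\ge0}\Gamma$ gives a point where all the non-trivial inequalities defining $\Gamma_u$ are strict. So $\Gamma_u$ is a normal monoid with lattice $\Lambda_u$.

Its dual cone is generated by $u$, $\alpha^\vee-u$ and the simple coroots. Only the first two generators are non-zero on $\lambda_0$, and they have opposite signs there. So both are facets of $\Gamma_u$, and they are exactly the facets of $\alpha$. Both are $\le0$ on $\Sigma_2$. Hence $\Sigma\subset\Phi(\Gamma_u)$, and for $\Gamma_u$ the set $\Sigma$ has no deviant root and no blocking pair.

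By (2), $R$ is a graded quotient of $k[M_{\Gamma_u}]$. The horospherical open orbit for $\Gamma_u$ is the quotient of $O$ by a finite subgroup of $S$, so it has the same $\mathfrak h$. Pull back its deformation over $R$ along this étale cover. By Step 1, and Lemmas 4.1(a) and 4.2 for $\Gamma_u$, the result is classified by $\varphi_u$, after rescaling the variables. Therefore $p(u)=0$, as claimed.

*Step 4: interpolation.* The functions $u\mapsto u(\sigma)$, $\sigma\in\Sigma$, are part of a coordinate system on $\mathfrak a$. Suppose $a\le m_\sigma$. Then (10) prescribes $m_\sigma+1>\deg p$ values of the coordinate $u(\sigma)$. So $p$ still vanishes when the condition on $u(\sigma)$ is dropped.

Drop these conditions one at a time. By (9), $\varrho$ satisfies the remaining ones. Hence $p(\varrho)=0$, and $\varphi_\varrho$ defines the required lifting. ∎

## 7. Proofs of the Theorem and the Corollary

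Write $A=k[x_\sigma:\sigma\in\Phi]/I$.

*Proof that $I\subset J$.* Suppose a homogeneous $f\in I$ involves a standard monomial $\mathbf x$, with variable set $\Sigma$. Set the variables outside $\Sigma$ to zero. Since $\Sigma$ is linearly independent, only the term in $\mathbf x$ survives. So $\mathbf x=0$ in $A_\Sigma$, contrary to Proposition 6.1.

*Proof that $J\subset I$.* Let $\mathbf x$ be a monomial in (1). We use induction on the height of its degree. By Proposition 5.1, some homogeneous $f\in I$ contains $\mathbf x$ with coefficient $1$. Since $I\subset J$, every other monomial of $f$ is a multiple of a monomial in (1). By Lemma 2.2 it is a proper multiple, so it lies in $I$ by induction. Hence $\mathbf x\in I$. This proves the Theorem. ∎

For part 1 of the Corollary, the stated conditions make all the monomials (1) squarefree. Conversely, if $\alpha$ is deviant, then $x_\alpha$ is a non-zero nilpotent. If $\alpha$ blocks $\sigma$ and $\alpha^\vee(\sigma)<0$, then $x_\alpha x_\sigma$ is a non-zero nilpotent. Part 2 follows by differentiating the monomials (1). ∎
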